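\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\id}{id}
\newcommand\Mm{{\mathcal M}}
\newcommand\Oo{{\mathcal O}}

\title{Calabi--Yau Hopf algebras lose dimension on subalgebras of infinite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Strebel, a subgroup of infinite index in a Poincar\'e duality group has strictly smaller cohomological dimension. We prove the quantum group version. Let $H$ be a finitely generated twisted Calabi--Yau Hopf algebra of dimension $d$, and $A\le H$ a coideal subalgebra over which $H$ is faithfully flat. Then the trivial $A$-module has projective dimension $d$ if and only if $H/HA^+$ is finite dimensional. No finiteness condition is placed on $A$, and $H$ need not be noetherian. When $H$ is cosemisimple or pointed and $A$ is a Hopf subalgebra, finite generation and flatness are automatic. The result therefore applies to all quantum subgroups of discrete quantum groups with Poincar\'e duality, and to all subalgebras of Lie algebras with Poincar\'e duality.
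\end{abstract}

\noindent{\em Keywords: twisted Calabi--Yau algebra, Poincar\'e duality, cohomological dimension, quantum homogeneous space, quotient module coalgebra, CQG algebra}

\tableofcontents

\section*{Introduction}

How much does the homological dimension of a subobject say about its size? For groups in general the answer is ``very little'': a non-abelian free group has the same cohomological dimension as any of its non-trivial subgroups. Poincar\'e duality changes this. A connected covering of a closed $d$-manifold with infinitely many sheets is an open manifold, and so has the homotopy type of a complex of dimension $d-1$. Strebel \cite{St} proved the algebraic counterpart: in a Poincar\'e duality group of dimension $d$, the subgroups of cohomological dimension $d$ are exactly those of finite index.

All of the terms in this statement make sense for Hopf algebras. Poincar\'e duality becomes the twisted Calabi--Yau property (\cite{BZ,WYZ}). It holds for the quantized function algebras of semisimple groups (\cite{BZ}), and also for much larger algebras, such as those attached to the free orthogonal quantum groups (\cite{CHT,Bi13}). Subgroups become Hopf subalgebras, or more generally coideal subalgebras $A\le H$, and the coset space becomes the coalgebra $C=H/HA^+$. One can then ask whether $A$ has smaller dimension than $H$ whenever $C$ is infinite dimensional.

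Parts of the picture are known. The weak inequality between the two dimensions follows from faithful flatness, and equality has been proved for certain normal Hopf subalgebras of finite index (\cite{Bi16}). For connected Hopf algebras of finite Gelfand--Kirillov dimension in characteristic zero, the strict inequality can be read off from growth (\cite{Zh,BGi}). The homological properties of noetherian quantum homogeneous spaces are studied in \cite{Kr,LW}. As far as we know, the general question has not been answered, even for Hopf subalgebras of CQG algebras. Our purpose is to answer it.

The difficulty is concentrated in one place. Duality shows readily that an infinite dimensional $C$ has \emph{flat} dimension less than $d$ over $H$. If $H$ is noetherian nothing more is needed, but in general $C$ need not be finitely presented, and its projective dimension has to be bounded directly. For groups, this comes down to writing every function on an infinite, connected, locally finite graph as the divergence of a flow. One pushes the function out to infinity, which is possible because deleting a finite set leaves only finitely many finite components. We follow this plan. An arbitrary coalgebra, however, has no vertices, and its subcomodules have no complements. The main new ingredient is a substitute for the statement about components (Proposition \ref{prop.full}).

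Two limitations should be stated at the outset. In the general theorem we assume that $H$ is finitely generated as a Hopf algebra, and we do not know whether this is necessary. Also, for a coideal subalgebra which is neither a Hopf subalgebra nor a bimodule summand, we bound only those projective dimensions that are finite. That of the trivial module always is.

The paper is organized as follows.

Section \ref{se.prelim} fixes notation and collects what we need about quantum homogeneous spaces and duality. In particular, it reduces the vanishing of top $\Ext$ groups to a statement about commutators.

Section \ref{se.main} contains the main result, Theorem \ref{th.main}, and its proof. We then show that Hopf subalgebras of finite index inherit the Calabi--Yau property (Theorem \ref{th.finite}).

In Section \ref{se.auto} we remove the auxiliary hypotheses for cosemisimple and for pointed Hopf algebras, and spell out the consequences for Lie algebras and compact quantum groups.

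\section{Preliminaries}\label{se.prelim}

The ground field $k$ is arbitrary. Hopf algebras have bijective antipode $S$, and a Hopf subalgebra is required to be stable under $S^{\pm1}$. We use Sweedler notation $\Delta(h)=h_1\otimes h_2$, write $u\mapsto u_{-1}\otimes u_0$ for left coactions, and set $A^+=A\cap\ker\varepsilon$. Modules and comodules are left ones unless specified otherwise.

A Hopf algebra $H$ is \emph{finitely generated} if there is a finite dimensional subcoalgebra $V_0$ such that the spaces $S^n(V_0)$, $n\in\mathbb Z$, generate $H$ as an algebra. The dimension of $H$ is then at most countable.

Every finite dimensional subcoalgebra of $H$ is spanned by the entries of a \emph{multiplicative matrix}, that is, a square matrix $(w_{ij})$ with $\Delta(w_{ij})=\sum_l w_{il}\otimes w_{lj}$ and $\varepsilon(w_{ij})=\delta_{ij}$. Such a matrix is invertible over $H$, with inverse $(S(w_{ij}))$. So is its transpose, whose inverse is the transpose of $(S^{-1}(w_{ij}))$.

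\subsection{Quantum homogeneous spaces}\label{subse.qhs}

\begin{definition}
A \emph{quantum homogeneous space} of $H$ is a subalgebra $A$ with $\Delta(A)\subseteq A\otimes H$, over which $H$ is faithfully flat on both sides. Its \emph{index} is the dimension of $C=H/HA^+$.
\end{definition}

The space $C$ is a coalgebra and an $H$-module, with $\Delta(hc)=h_1c_1\otimes h_2c_2$. Let ${}_H^C\Mm$ be the category of $H$-modules $M$ equipped with an $H$-linear coaction $M\to C\otimes M$. We use the following three facts about a quantum homogeneous space $A$. They are due to Takeuchi \cite{Ta} and to Masuoka and Wigner \cite[Theorem 2.1]{MW}; see \cite[\S\S1--2]{Sk} for a recent account.
\begin{enumerate}
\item[(F1)] $H$ is a projective generator as a left and as a right $A$-module.
\item[(F2)] The functor $H\otimes_A-$ is an equivalence from $A$-modules to ${}_H^C\Mm$.
\item[(F3)] The map $H\otimes_AH\to C\otimes H$, $h\otimes x\mapsto\overline{h_1}\otimes h_2x$, is bijective.
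\end{enumerate}

Under (F2), the object $C$ corresponds to the simple module $k$. This gives:

\begin{lemma}\label{lemma.simple}
The only subspaces of $C$ that are both $H$-submodules and subcomodules are $0$ and $C$.\qed
\end{lemma}

\subsection{Dimension and duality}\label{subse.duality}

For an augmented algebra $A$ we write $\cd A=\pd_Ak$, the projective dimension of the trivial module.

Let $M$ and $N$ be modules over a Hopf algebra $H$. Since $H\otimes N$ is free for the diagonal action, tensoring a projective resolution with $N$ gives
\begin{equation}\label{eq.tensor}
\pd_H(M\otimes N)\le\pd_HM.
\end{equation}
In particular $\gldim H=\cd H$, as observed in \cite{LL}.

Let $H$ act on $\Hom(M,N)=\Hom_k(M,N)$ by $(h\cdot f)(m)=h_1f(S(h_2)m)$. The usual adjunction identifies $\Hom_H(P\otimes M,N)$ with $\Hom_H(P,\Hom(M,N))$. Applying this to a projective resolution of $k$, we get
\begin{equation}\label{eq.ext}
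\Ext^i_H(M,N)\cong\Ext^i_H(k,\Hom(M,N)).
\end{equation}
If $M$ is finite dimensional, then $\Hom(M,H)\cong H\otimes M^*$ is free of rank $\dim M$, so that
\begin{equation}\label{eq.dim}
\dim\Ext^i_H(M,H)=\dim M\cdot\dim\Ext^i_H(k,H).
\end{equation}

\begin{definition}\label{def.CY}
A Hopf algebra $H$ is \emph{twisted Calabi--Yau of dimension $d$} if $k$ has a finite resolution by finitely generated projective $H$-modules, $\Ext^i_H(k,H)=0$ for $i\ne d$, and $\Ext^d_H(k,H)$ is one dimensional.
\end{definition}

This agrees with the usual definition in terms of bimodules (\cite{WYZ}), which we will not need. For a group algebra it says that the group satisfies Poincar\'e duality over $k$.

The resolution in Definition \ref{def.CY} can be taken of length $d$, and $\cd H=d$. The next lemma extracts from duality the one consequence that we use. The automorphism $\nu$ in its proof is the Nakayama automorphism of \cite{BZ}, up to conventions.

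\begin{lemma}\label{lemma.comm}
Let $H$ be twisted Calabi--Yau of dimension $d$, and $M$ an $H$-module. Suppose that for every $H$-module $N$, the space $\Hom(M,N)$ is spanned by the commutators
\[
m\longmapsto hf(m)-f(hm),\qquad h\in H,\ f\in\Hom(M,N).
\]
Then $\pd_HM\le d-1$.
\end{lemma}
\begin{proof}
The right action of $H$ on $\Ext^d_H(k,H)$ is given by a character $\chi$. Computing with a finitely generated projective resolution of length $d$, we find that for every module $X$,
\[
\Ext^d_H(k,X)\cong\Ext^d_H(k,H)\otimes_HX\cong X/X',
\]
where $X'$ is spanned by the elements $h\cdot x-\chi(h)x$. By \eqref{eq.ext}, we have to show that $X'=X$ for $X=\Hom(M,N)$.

For $f\in X$ and $a\in H$ put $f^a(m)=f(am)$. Since $h_1\otimes S^2(h_3)S(h_2)=h\otimes1$, the element
\[
h_1\cdot f^{S^2(h_2)}-\chi(h_1)f^{S^2(h_2)}\in X'
\]
is the map $m\mapsto hf(m)-f(\nu(h)m)$, where $\nu(h)=\chi(h_1)S^2(h_2)$. Now $\nu$ is an algebra automorphism of $H$. These maps are therefore precisely the commutators for the module obtained by letting $h$ act on $N$ as $\nu^{-1}(h)$. By hypothesis, they span $X$.
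\end{proof}

\section{Main results}\label{se.main}

The precise form of the statement in the title is as follows.

\begin{theorem}\label{th.main}
Let $H$ be a finitely generated twisted Calabi--Yau Hopf algebra of dimension $d$, and $A$ a quantum homogeneous space of $H$. If $A$ has finite index, then $\cd A=d$. If it has infinite index, then:
\begin{enumerate}
\item[(a)] $\cd A\le d-1$, and every $A$-module of finite projective dimension has projective dimension at most $d-1$;
\item[(b)] if $A$ is a Hopf subalgebra, then $\gldim A\le d-1$;
\item[(c)] if $A$ is a direct summand of $H$ as an $A$-bimodule, then $A$ has projective dimension at most $d-1$ as a bimodule over itself, and again $\gldim A\le d-1$.
\end{enumerate}
\end{theorem}

Everything rests on the following result, in which duality plays no part.

\begin{proposition}\label{prop.div}
Let $H$ be a finitely generated Hopf algebra, $A$ a quantum homogeneous space of infinite index, and $C=H/HA^+$. There are $v_1,\dots,v_r\in H$ such that for every $H$-module $N$ the map
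\[
\Theta:\Hom(C,N)^r\to\Hom(C,N),\qquad
\Theta(f_1,\dots,f_r)(c)=\sum_i\big(v_if_i(c)-f_i(v_ic)\big),
\]
is surjective.
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{th.main}]
By (F1), projective $H$-modules are projective over $A$, so $\cd A\le d$. Since $H$ is flat as a right $A$-module, we also have
\begin{equation}\label{eq.shapiro}
\Ext^i_A(M,N)\cong\Ext^i_H(H\otimes_AM,N)
\end{equation}
for every $A$-module $M$ and $H$-module $N$.

If $C$ is finite dimensional, then $\Ext^d_A(k,H)\cong\Ext^d_H(C,H)$ is non-zero by \eqref{eq.dim}, and $\cd A=d$.

From now on let $C$ be infinite dimensional. Proposition \ref{prop.div} and Lemma \ref{lemma.comm} give
\begin{equation}\label{eq.C}
\pd_HC\le d-1.
\end{equation}

(a) Let $M$ be an $A$-module and $\widetilde M=H\otimes_AM$. The coaction $\widetilde M\to C\otimes\widetilde M$ and its left inverse $\varepsilon\otimes\id$ are both $H$-linear. Thus $\pd_H\widetilde M\le d-1$, by \eqref{eq.tensor} and \eqref{eq.C}.

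Suppose that $M\ne0$ has finite projective dimension $e$. The functor $\Ext^e_A(M,-)$ is then right exact and non-zero. By (F1) every $A$-module is a quotient of an $H$-module, so this functor is non-zero on some $H$-module. Now \eqref{eq.shapiro} gives $e\le d-1$. This applies in particular to $M=k$.

(b) Here $\gldim A=\cd A$.

(c) For an $H$-module $M$, make $M\otimes H$ into an $H$-bimodule by means of the diagonal left action and right multiplication on the second tensorand. This is an exact functor of $M$ which commutes with direct sums. It sends $H$ to a free bimodule of rank one, as the bijection $h\otimes x\mapsto h_1\otimes h_2x$ shows. By (F3) and \eqref{eq.C}, the $H$-bimodule $H\otimes_AH$ therefore has a projective resolution of length at most $d-1$.

By (F1), this is also a resolution by projective $A$-bimodules. The hypothesis makes $A=A\otimes_AA$ a bimodule summand of $H\otimes_AH$, which proves the first claim. For the second, tensor a projective bimodule resolution of $A$ with an arbitrary $A$-module.
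\end{proof}

The proof of Proposition \ref{prop.div} requires some preparation, and its hypotheses remain in force until it is complete. Fix a finite dimensional subcoalgebra $V_0$ generating $H$ as a Hopf algebra, and set
\[
V=k1+V_0+S^{-1}(V_0).
\]
This is again a finite dimensional subcoalgebra. For a subspace $Y\subseteq C$, write
\[
Y^\circ=\{c\in C\mid Vc\subseteq Y\}.
\]
Note that $Y^\circ\subseteq Y$, because $1\in V$. One may think of $Y^\circ$ as the interior of $Y$.

\begin{lemma}\label{lemma.two}
(a) If $Y$ is a subcomodule of $C$, so is $Y^\circ$.

(b) A finite dimensional subspace $D\subseteq C$ with $V_0D\subseteq D$ is an $H$-submodule.
\end{lemma}
\begin{proof}
(a) For $c\in Y^\circ$ and $v\in V$ we have
\[
c_1\otimes vc_2=(S(v_1)\otimes1)\,\Delta(v_2c)\in C\otimes Y.
\]
Hence $\Delta(c)\in C\otimes Y^\circ$.

(b) Let $W$ be a finite dimensional subcoalgebra of $H$ with $WD\subseteq D$, spanned by an $n\times n$ multiplicative matrix. This matrix and its transpose act bijectively on $C^n$ and preserve the finite dimensional subspace $D^n$. So do their inverses, which means that $S(W)$ and $S^{-1}(W)$ preserve $D$. By induction, all of the $S^m(V_0)$, $m\in\mathbb Z$, preserve $D$.
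\end{proof}

The next definition is modelled on the finite components that remain when a finite set is deleted from a graph.

\begin{definition}
Let $E$ and $Z$ be finite dimensional subcomodules of $C$. We say that $E$ \emph{encloses} $Z$ if $VZ\subseteq Z+E$. We call $E$ \emph{full} if it contains every finite dimensional subcomodule that it encloses.
\end{definition}

\begin{proposition}\label{prop.full}
The zero subcomodule is full, and every finite dimensional subcomodule of $C$ is contained in a full one.
\end{proposition}
\begin{proof}
A subcomodule enclosed by $0$ is a finite dimensional submodule, by Lemma \ref{lemma.two}(b). As $C$ is infinite dimensional, it vanishes by Lemma \ref{lemma.simple}.

Now let $E$ be any finite dimensional subcomodule. The subcomodules enclosed by $E$ are closed under finite sums; let $Z_\infty$ be their union. Since $E$ and $VE$ are finite dimensional, there is an enclosed subcomodule $Z_0$ such that
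\begin{equation}\label{eq.choice}
Z_\infty\cap E\subseteq Z_0
\qquad\text{and}\qquad
(Z_\infty+E)\cap VE\subseteq Z_0+E.
\end{equation}
We claim that $Z_\infty=Z_0$. This will finish the proof: if $E+Z_0$ encloses $Z$, then $E$ encloses $Z+Z_0$, so $Z\subseteq Z_0$, and $E+Z_0$ is full.

To prove the claim, let $Z\supseteq Z_0$ be enclosed by $E$, and consider the finite dimensional comodule
\[
U=(Z+E)/(Z_0+E).
\]
By the first condition in \eqref{eq.choice}, the natural map $Z/Z_0\to U$, $z\mapsto[z]$, is an isomorphism. So we have to show that $U=0$.

Because $VZ\subseteq Z+E$ and $VZ_0\subseteq Z_0+E$, the formula
\[
v*[z]=[vz],\qquad v\in V,\ z\in Z,
\]
defines a linear map $V\otimes U\to U$. It need not extend to an action of $H$. It is, however, compatible with the coaction $\rho$ of $U$. Indeed, $\Delta(z)\in C\otimes Z$ for $z\in Z$, and so
\begin{equation}\label{eq.compat}
\rho(v*u)=v_1u_{-1}\otimes v_2*u_0.
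\end{equation}

Let $(w_{ij})$ be an $n\times n$ multiplicative matrix spanning $V_0$. We check next that the map
\[
\Phi:U^n\to U^n,\qquad (u_l)_l\longmapsto\Big(\sum_lw_{lj}*u_l\Big)_j,
\]
is injective. Suppose that $z_l\in Z$ and $\sum_lw_{lj}z_l=y_j+e_j$, with $y_j\in Z_0$ and $e_j\in E$. Since $\sum_jS^{-1}(w_{jm})w_{lj}=\delta_{lm}$, we obtain
\[
z_m=\sum_jS^{-1}(w_{jm})y_j+\sum_jS^{-1}(w_{jm})e_j.
\]
The first sum lies in $VZ_0\subseteq Z_0+E$. The second lies in $VE$, and the equation shows that it also lies in $Z_\infty+E$. By the second condition in \eqref{eq.choice}, it belongs to $Z_0+E$. Thus $[z_m]=0$, as required.

Finally, let $D\subseteq C$ be the coefficient coalgebra of $U$, that is, the smallest subspace with $\rho(U)\subseteq D\otimes U$. Let $\lambda\in C^*$ vanish on $D$, and let $u\in U$. Applying $\lambda\otimes\id$ to \eqref{eq.compat} with $v=w_{ij}$ gives
\[
\sum_lw_{lj}*\big(\lambda(w_{il}u_{-1})u_0\big)=0\qquad\text{for all }i,j.
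\]
As $\Phi$ is injective, $\lambda(w_{il}u_{-1})u_0=0$ for all $i$ and $l$. Since $u$ is arbitrary, $\lambda$ vanishes on $w_{il}D$. Since $\lambda$ is arbitrary too, $V_0D\subseteq D$.

By Lemma \ref{lemma.two}(b), the finite dimensional subcoalgebra $D$ is an $H$-submodule of $C$. Lemma \ref{lemma.simple} forces $D=0$, and hence $U=0$.
\end{proof}

Let $v_1,\dots,v_r$ be a basis of $V$; these are the elements promised in Proposition \ref{prop.div}. For finite dimensional subcomodules $E\subseteq F$ of $C$, there is a well defined map of finitely generated free $H$-modules
\[
\partial:H\otimes(F^\circ/E^\circ)\to\big(H\otimes(F/E)\big)^r,\qquad
h\otimes c\longmapsto(hv_i\otimes c-h\otimes v_ic)_i.
\]

\begin{lemma}\label{lemma.split}
If $E$ is full, then $\partial$ is a split monomorphism.
\end{lemma}
\begin{proof}
We show that $X\otimes_H\partial$ is injective for every right $H$-module $X$. An element of its kernel is represented by a finite sum $\sum_\alpha x_\alpha\otimes c_\alpha\in X\otimes F^\circ$, with the $x_\alpha$ linearly independent, such that
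\[
\sum_\alpha\big(x_\alpha v_i\otimes c_\alpha-x_\alpha\otimes v_ic_\alpha\big)\in X\otimes E\qquad\text{for all }i.
\]
Apply to the first tensorand functionals dual to the $x_\alpha$. We find that every $v_ic_\alpha$ lies in the sum of $E$ and the span of the $c_\beta$.

Let $Z$ be the subcomodule generated by the $c_\beta$; it is finite dimensional. We have just seen that $c_\alpha\in(Z+E)^\circ$ for all $\alpha$. By Lemma \ref{lemma.two}(a), $Z\subseteq(Z+E)^\circ$. In other words, $E$ encloses $Z$. Fullness gives $Z\subseteq E$, and so $c_\alpha\in E^\circ$. Our element is therefore zero.

It follows that $\partial$ is injective with flat cokernel. The cokernel is also finitely presented, hence projective, and $\partial$ splits.
\end{proof}

We can now push an arbitrary map $C\to N$ out to infinity.

\begin{proof}[Proof of Proposition \ref{prop.div}]
The dimension of $C$ is countable. By Proposition \ref{prop.full}, $C$ is the union of a chain
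\[
0=E_0\subseteq E_1\subseteq E_2\subseteq\cdots
\]
of full subcomodules. Since $V$ is finite dimensional, $C$ is also the union of the $E_n^\circ$.

Suppose that $\varphi\in\Hom(C,N)$ vanishes on $E_n^\circ$. It induces an $H$-linear map $H\otimes(E_{n+1}^\circ/E_n^\circ)\to N$, which by Lemma \ref{lemma.split} factors through the map $\partial$ attached to $E_n\subseteq E_{n+1}$. This yields linear maps $f_i:E_{n+1}/E_n\to N$ with
\[
\varphi(c)=\sum_i\big(v_if_i(c)-f_i(v_ic)\big)\qquad\text{for }c\in E_{n+1}^\circ.
\]
Extend them arbitrarily to $C/E_n$. We obtain $f\in\Hom(C,N)^r$ which vanishes on $E_n$, and such that $\varphi-\Theta(f)$ vanishes on $E_{n+1}^\circ$.

Now start from an arbitrary $\varphi$, which vanishes on $E_0^\circ=0$, and repeat this step. The result is a sequence $f^{(0)},f^{(1)},\dots$ such that $f^{(n)}$ vanishes on $E_n$ and $\varphi-\Theta(f^{(0)}+\dots+f^{(n)})$ vanishes on $E_{n+1}^\circ$. Only finitely many $f^{(n)}$ are non-zero on any given finite dimensional subspace of $C$. Hence $f=\sum_nf^{(n)}$ is well defined, and $\Theta(f)=\varphi$.
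\end{proof}

\begin{remark}
For $H=kG$ and $A=kK$, the subcomodules of $C$ are spanned by subsets of $G/K$. A finite subset is full when its complement in the Schreier graph has no finite components. In this case the argument reduces to the classical one recalled in the introduction.
\end{remark}

\begin{remark}
The bound in Theorem \ref{th.main} is attained by $k\mathbb Z^{d-1}\le k\mathbb Z^d$. Free groups show that the condition on $\Ext^d_H(k,H)$ cannot be dropped. On the other hand, the vanishing of $\Ext^i_H(k,H)$ for $i<d$ was never used.
\end{remark}

That vanishing does enter the complementary statement about finite index. The last step of its proof is a dimension count familiar from \cite{BG,BZ}.

\begin{theorem}\label{th.finite}
Let $H$ be twisted Calabi--Yau of dimension $d$, and $A$ a Hopf subalgebra which is a quantum homogeneous space of finite index. Then $A$ is twisted Calabi--Yau of dimension $d$.
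\end{theorem}
\begin{proof}
By (F3), $H\otimes_AH$ is a finitely generated right $H$-module. By faithful flatness, $H$ is a finitely generated right $A$-module. Applying the antipode, it is also finitely generated on the left. Together with (F1), this shows that a finitely generated projective resolution $P$ of $k$ over $H$, of length $d$, is also one over $A$.

Computing with $P$ and using \eqref{eq.shapiro}, we get
\[
\Ext^i_A(k,A)\otimes_AH\cong\Ext^i_A(k,H)\cong\Ext^i_H(C,H).
\]
By \eqref{eq.dim} and faithful flatness, $\Ext^i_A(k,A)=0$ for $i\ne d$, while the right module $X=\Ext^d_A(k,A)$ is non-zero and finite dimensional.

The complex $\Hom_A(P,A)$ is thus a finitely generated projective resolution of $X$. Dualizing it back gives $\Ext^d_{A^{\rm op}}(X,A)\cong k$. Now turn $X$ into a left module by means of the antipode and apply \eqref{eq.dim} to $A$. This gives $1=(\dim X)^2$, so $X$ is one dimensional.
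\end{proof}

\section{Cosemisimple and pointed Hopf algebras need no further hypotheses}\label{se.auto}

We now specialize to two classes in which the side conditions of Section \ref{se.main} hold for free. A cosemisimple Hopf algebra is faithfully flat over all of its Hopf subalgebras, by a theorem of Chirvasitu \cite[Theorem 2.1]{Ch14}. A pointed Hopf algebra is free over them, by a theorem of Radford \cite{Ra}. In both cases, then, every Hopf subalgebra is a quantum homogeneous space.

\begin{theorem}\label{th.auto}
Let $H$ be a cosemisimple or pointed Hopf algebra which is twisted Calabi--Yau of dimension $d$. For an arbitrary Hopf subalgebra $A\le H$, the following are equivalent:
\begin{enumerate}
\item[(a)] $H/HA^+$ is finite dimensional;
\item[(b)] $A$ is twisted Calabi--Yau of dimension $d$;
\item[(c)] $\gldim A=d$.
\end{enumerate}
If they fail, then $\gldim A\le d-1$.
\end{theorem}
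\begin{proof}
In view of Theorems \ref{th.main} and \ref{th.finite}, we only have to check that $H$ is finitely generated. The argument is standard. Since $k$ is finitely presented, $H^+$ is a finitely generated left ideal. Hence $H^+=HH_0^+$ for some finitely generated Hopf subalgebra $H_0$. By (F3), multiplication $H\otimes_{H_0}H\to H$ is bijective, so $(H/H_0)\otimes_{H_0}H=0$. Faithful flatness gives $H=H_0$.
\end{proof}

\begin{corollary}
For $H$ as in Theorem \ref{th.auto}, the image of any injective Hopf algebra endomorphism has finite index. If $d=2$, every Hopf subalgebra of infinite index is hereditary.\qed
\end{corollary}

For group algebras, Theorem \ref{th.auto} is Strebel's theorem with coefficients in a field. For enveloping algebras it takes a particularly simple form. No grading is assumed, and the characteristic is arbitrary.

\begin{corollary}
Let $\mathfrak g$ be a Lie algebra, possibly infinite dimensional, such that $U(\mathfrak g)$ is twisted Calabi--Yau of dimension $d$. Every proper subalgebra $\mathfrak h<\mathfrak g$ has cohomological dimension at most $d-1$.
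\end{corollary}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $U(\mathfrak g)/U(\mathfrak g)\mathfrak h$ is infinite dimensional.
\end{proof}

Finally, let $k=\mathbb C$ and let $H=\Oo(G)$ be the CQG algebra of a compact quantum group $G$. It is cosemisimple, so Theorem \ref{th.auto} covers all quantum subgroups of the discrete dual of $G$. We can also treat the homogeneous spaces of $G$ itself.

\begin{corollary}\label{cor.CQG}
Let $H=\Oo(G)$ be a CQG algebra which is twisted Calabi--Yau of dimension $d$.
\begin{enumerate}
\item[(a)] A right coideal $*$-subalgebra $A\le H$ has $\cd A=d$ if its index is finite, and $\cd A\le d-1$ otherwise.
\item[(b)] If $K$ is an infinite closed quantum subgroup of $G$, then the global dimension of $\Oo(K\backslash G)$ and its projective dimension as a bimodule are at most $d-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
We saw in the proof of Theorem \ref{th.auto} that $H$ is finitely generated. A CQG algebra is faithfully flat over each of its coideal $*$-subalgebras (\cite{Ch18}), and the involution exchanges the two sides. So (a) follows from Theorem \ref{th.main}.

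For (b), let $\pi:H\to\Oo(K)$ be the quotient map, so that
\[
A=\Oo(K\backslash G)=\{h\in H\mid\pi(h_1)\otimes h_2=1\otimes h\}.
\]
Since $\Oo(K)$ is cosemisimple, $H$ is faithfully coflat over it. Therefore $H/HA^+\cong\Oo(K)$ by \cite[Theorem 2]{Ta}, and $A$ has infinite index. If $\int_K$ denotes the Haar state of $K$, then $h\mapsto\big(\int_K\pi(h_1)\big)h_2$ is an $A$-bimodule projection of $H$ onto $A$. Theorem \ref{th.main}(c) applies.
\end{proof}

\begin{remark}
The Hopf algebra of the free orthogonal quantum group $O_N^+$, $N\ge2$, is twisted Calabi--Yau of dimension $3$ (\cite{CHT,Bi13}). By Corollary \ref{cor.CQG}, the algebra $\Oo(K\backslash O_N^+)$ has global dimension at most $2$ for every infinite quantum subgroup $K$, however large $N$ may be.
\end{remark}

\end{document}
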